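\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Om}{\Omega}
\newcommand{\va}{\varepsilon}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{{\bf On Global Compactness for the Critical Dirichlet Problem on Carnot Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Carnot groups in which Struwe's global compactness
theorem, for positive solutions of the critical sub-Laplace equation,
holds on every smooth bounded domain. They are the groups of step at
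most two, the Engel group and the Cartan group. In every other group we
construct a smooth domain, diffeomorphic to a ball, on which compactness
is lost at the boundary at infinitely many levels that are not sums of
energies of entire solutions.
\end{abstract}

\section{Introduction and main results}

The critical Dirichlet problem on a Carnot group is the following. Let
$\G$ be a Carnot group with Lie algebra $V_1\oplus\cdots\oplus V_s$. Its
step is $s$, its rank is $m=\dim V_1$, and we assume that its homogeneous
dimension $Q=\sum_j j\dim V_j$ is at least $3$. Fix a basis
$X_1,\dots,X_m$ of $V_1$, regarded as left-invariant vector fields, and
put $\nabla=(X_1,\dots,X_m)$ and $\Delta_\G=\sum_i X_i^2$. Given an open
set $\Om\subset\G$, one looks for solutions of
\begin{equation}\label{P}
-\Delta_\G u=u^p,\quad u\geq0\quad\hbox{in }\Om,\qquad
u\in S^1_0(\Om),\qquad p=\frac{Q+2}{Q-2}.
\end{equation}
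Here $S^1_0(\Om)$ is the completion of $C_0^\infty(\Om)$ for the norm
$\|u\|=\|\nabla u\|_{L^2}$. The solutions are the critical points in
$S^1_0(\Om)$ of
$$
I(u)=\frac12\|u\|^2-\frac1{p+1}\int u_+^{p+1}.
$$

In $\R^N$, Struwe \cite{St} proved that on a smooth bounded domain the
Palais--Smale sequences of $I$ lose compactness only by splitting off
rescaled entire solutions. Nothing else can be lost at the boundary,
because a magnified boundary tends to a hyperplane and \eqref{P} has no
nontrivial solution in a half-space \cite{EL}. The existence theorems of
Coron \cite{Co} and of Bahri and Coron \cite{BC} rest on this result.

In a Carnot group a magnified boundary need not tend to a hyperplane, on
account of the characteristic points. In the Heisenberg group,
nonexistence in half-spaces was proved by Lanconelli and Uguzzoni
\cite{LU} and by Uguzzoni \cite{Ug}. Citti and Uguzzoni \cite{CU} then
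obtained the theorems of Struwe and of Bahri and Coron for domains that
satisfy a flatness condition at the characteristic points. More recently
Palatucci, Piccinini and Temperini \cite{PPT} studied global compactness
in the Heisenberg group, again under geometric assumptions on the domain.
For nonexistence in star-shaped domains, in half-spaces and in certain
cones, in the Heisenberg group and in other groups, we refer to
\cite{BU,GL,GV}. These works leave open whether Struwe's theorem holds
for an arbitrary smooth domain in an arbitrary Carnot group. In the
present paper we answer this question for every group.

We need some notation to state the results. Let $\delta_r$ be the
dilations of $\G$, and let $\HH=S^1_0(\G)$. The operators
\begin{equation}\label{T}
T_{\xi,r}u(\eta)=r^{-\frac{Q-2}2}\,u\bigl(\delta_{1/r}(\xi^{-1}\eta)\bigr),
\qquad \xi\in\G,\quad r>0,
\end{equation}
form a group of isometries of $\HH$ and of $L^{p+1}(\G)$. A {\it bubble}
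is a positive solution of \eqref{P} with $\Om=\G$. Put
$$
S=\inf_{0\neq u\in\HH}\frac{\|u\|^2}{\|u\|_{L^{p+1}}^2},
\qquad \beta=\frac1Q\,S^{Q/2}.
$$
Every nonzero solution of \eqref{P}, in any open set, has $I\geq\beta$.
A {\it Palais--Smale sequence on $\Om$ at level $c$} is a sequence
$u_k\in S^1_0(\Om)$ with $I(u_k)\to c$ and $I'(u_k)\to0$ in the dual of
$S^1_0(\Om)$. We say that {\it global compactness holds on $\Om$} if
every such sequence has a subsequence for which
\begin{equation}\label{GC}
u_k=u_0+\sum_{j=1}^nT_{\xi^j_k,r^j_k}U_j+o(1)\quad\hbox{in }\HH,
\qquad c=I(u_0)+\sum_{j=1}^nI(U_j),
\end{equation}
where $n\geq0$, $u_0$ solves \eqref{P}, the $U_j$ are bubbles and
$r_k^j\to0$.

Our first result is positive.

\begin{theorem}\label{th1}
Suppose that $s\leq2$, or that $s=3$ and $m=2$. Then global compactness
holds on every bounded domain of $\G$ with $C^\infty$ boundary.
\end{theorem}

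The groups with $s=3$ and $m=2$ are the Engel group and the Cartan group,
of dimensions $4$ and $5$. In all the remaining groups we have the
following.

\begin{theorem}\label{th2}
Suppose that $s\geq4$, or that $s=3$ and $m\geq3$. Then there are a
bounded $C^\infty$ domain $\Om\subset\G$, diffeomorphic to a ball, and
levels $c_n>\beta$ with $c_n\to\beta$, such that at each level $c_n$
there is a Palais--Smale sequence on $\Om$ converging weakly to zero.
\end{theorem}

We also prove that, in every Carnot group, $\beta$ is isolated among the
energies of bubbles (Proposition \ref{gap}). Thus for large $n$ the
levels $c_n$ are not sums of energies of bubbles, and we obtain

\begin{corollary}\label{cor}
For a Carnot group with $Q\geq3$ the following are equivalent.

{\rm(i)} Global compactness holds on every bounded $C^\infty$ domain.

{\rm(ii)} On every bounded $C^\infty$ domain, $I$ satisfies the
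Palais--Smale condition at all levels of some interval
$(\beta,\beta+\gamma)$.

{\rm(iii)} Either $s\leq2$, or $s=3$ and $m=2$.
\end{corollary}

The failure in Theorem \ref{th2} does not require a complicated boundary.
When $s\geq3$ and $m\geq3$, global compactness already fails if the
boundary contains a piece of a suitable quadric; see the end of
Section 4. We also point out that our results concern the functional with
$u_+$. We make no claim about sign-changing solutions.

Two tools that are available in the classical case are missing here.
First, solutions need not be smooth up to a characteristic boundary, and
some of our limiting domains have slits, so the Pohozaev identity is not
at hand. We replace it by a comparison of Green operators, which needs no
boundary regularity. Second, we have no classification of bubbles such as
that of Jerison and Lee \cite{JL} in the Heisenberg group. We replace it
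by a real-analytic Lyapunov--Schmidt reduction. Combining such a reduction
with the \L ojasiewicz inequality is an idea of Simon \cite{Si}, and
weighted spaces in which a power of a positive solution becomes analytic
were used by Feireisl and Simondon \cite{FS}. The levels $c_n$ come from
the linking argument of Coron \cite{Co}, applied in model domains that
are defined by polynomials.

The paper is arranged as follows. In Section 2 we describe the limiting
domains and state two results about them. Section 3 recalls some known
facts and contains the finite-dimensional reduction. All the theorems are
proved in Section 4. Three elementary lemmas are left to Section 5.

\section{The limiting problems}

We identify $\G$ with $\R^N$ by exponential coordinates adapted to the
layers $V_j$. The coordinates of the first layer are
$x=(x_1,\dots,x_m)$, and we write $x'=(x_1,x_2)$. Thus
$x(\xi\eta)=x(\xi)+x(\eta)$, and $X_i=\partial_{x_i}$ on functions of
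$x$. The degree of a polynomial is always its weighted degree, a
coordinate of $V_j$ having weight $j$.

Let $\Om=\{f>0\}$ be bounded, with $f\in C^\infty(\G)$ and $df\neq0$ on
$\{f=0\}$. Take $\xi_k\in\partial\Om$ and $r_k\to0$, and set
\begin{equation}\label{Omk}
\Om_k=\{\eta:\ \xi_k\delta_{r_k}\eta\in\Om\}.
\end{equation}

\begin{proposition}\label{shape}
Suppose that $s\leq2$, or that $s=3$ and $m=2$. Along a subsequence,
$\Om_k=\{F_k>0\}$, where $F_k$ converges locally uniformly to a
polynomial $P$, and one of the following holds.

{\rm(A)} For some $Y$ in the Lie algebra,
$P(\exp(tY)\eta)=P(\eta)+t$ for all $t$ and $\eta$.

{\rm(B)} $m=2$, and $P=q(x)$ has degree two, vanishes at $0$, and is not
the square of a linear form.

{\rm(C)} $m=2$ and, after a rotation of $X_1,X_2$,
\begin{equation}\label{plate}
F_k=a_k\ell_k^2+\mu_k\bigl(g+o(1)\bigr),\qquad \ell_k=x_1-b_k-c_kx_2,
\end{equation}
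locally uniformly, where $a_k\to a>0$, $b_k,c_k\to0$ and $0<\mu_k\to0$.
Here $g$ is a polynomial. Either $g(\exp(tY)\eta)=g(\eta)+t$ for some
$Y\in V_2\oplus V_3$, or $g$ is a nonzero polynomial in $x_2$ of degree
at most two.
\end{proposition}

\begin{proof}
By Taylor's formula,
$$
f(\xi_k\delta_{r_k}\eta)=\sum_{j=1}^sr_k^jP_{k,j}(\eta)+O(r_k^{s+1})
$$
locally uniformly, where $P_{k,j}$ is homogeneous of degree $j$ and has
bounded coefficients. We may assume that $P_{k,j}\to P_j$. The
coordinates of $V_j$ enter $P_{k,j}$ linearly, and their coefficients are
first derivatives of $f(\xi_k\,\cdot)$ at $0$. Since $df\neq0$ on
$\partial\Om$,
\begin{equation}\label{nd}
\hbox{for some $j$, a coordinate of $V_j$ has a nonzero coefficient in
$P_j$.}
\end{equation}
Fix a norm $|\cdot|$ on the polynomials of degree at most $s$. Put
$M_k=\max_jr_k^j|P_{k,j}|$ and
$F_k(\eta)=f(\xi_k\delta_{r_k}\eta)/M_k$. By \eqref{nd},
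$M_k\geq cr_k^s$. Hence a subsequence of $F_k$ converges to a polynomial
$P\neq0$ with $P(0)=0$. Let $d$ be its degree. Then $M_k\leq Cr_k^d$, and
so $P_j=0$ for $j<d$.

If $d=1$, then (A) holds with $Y\in V_1$. If $d=s$, then \eqref{nd} holds
with $j=s$, and the top part of $P$ is a positive multiple of $P_s$. So
(A) holds with $Y\in V_s$.

There remains the case $s=3$, $m=2$, $d=2$. Now $V_2$ has a single
coordinate, which we call $x_3$ in this proof, and $P=q(x)+cx_3$. If
$c\neq0$, then (A) holds with $Y\in V_2$. If $c=0$, then either (B) holds
or, after a rotation, $P=ax_1^2$ with $a>0$.

Assume the latter. Since $M_k\leq Cr_k^2$, the coefficient of $x_3$ in
$P_2$ vanishes. So \eqref{nd} holds with $j=3$. As $P$ has no part of
degree three, $\va_k=r_k^3/M_k$ tends to $0$. Thus
$F_k=A_k+\va_k(P_3+o(1))$, where $A_k$ has degree two and
$A_k\to ax_1^2$. Completing the square, we write
$$
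A_k=a_k\ell_k^2+B_k(x_2,x_3),
$$
where $B_k$ has degree at most two and tends to $0$. Put
$\mu_k=\max\{|B_k|,\va_k\}$. Along a subsequence we get \eqref{plate}
with $g=B+\lambda P_3$, where either $\lambda>0$, or $\lambda=0$ and
$|B|=1$. If $\lambda>0$ we can take $Y\in V_3$. If $\lambda=0$ and $B$
involves $x_3$ we can take $Y\in V_2$. Otherwise $g=B(x_2)$.
\end{proof}

By a {\it flow} we mean a one-parameter group of one of the forms
$$
\tau_t\eta=\exp(tY)\eta,\qquad
\tau_t\eta=\zeta\,\delta_{e^{\pm t}}(\zeta^{-1}\eta).
$$
The corresponding operators \eqref{T} are denoted by $T_t$, so that
$T_tu$ is a constant multiple of $u\circ\tau_{-t}$. On the variable $x$
the flows act by translations and by homotheties with an arbitrary
centre. The next theorem will exclude solutions in the domains given by
Proposition \ref{shape}.

\begin{theorem}\label{liou}
Let $D$ be a connected open subset of any Carnot group with $Q\geq3$, and
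let $\tau_t$ be a flow with $\tau_tD\subset D$ for $t\geq0$. Suppose that
for some $t_0>0$ the set $D\setminus\tau_{t_0}D$ contains a nonempty
relatively open subset of a hyperplane $\{x_1=c\}$. Then \eqref{P} has
only the zero solution in $D$.
\end{theorem}

For the groups of Theorem \ref{th2} other limiting domains occur. For
$0<\va\leq1/2$ let $D_\va=\{P_\va>0\}$, where $P_\va$ is one of the
polynomials
\begin{align}
P_\va(x)&=|x'|^2-\va^2x_3^2 &&(m\geq3),\label{Pa}\\
P_\va(x)&=(1-\va x_1)(|x'|^2-\va^2) &&(m\geq2).\label{Pb}
\end{align}
In the first case $D_\va$ is the exterior of a thin cone. In the second
it is the perforated half-space $\{|x'|>\va,\ x_1<1/\va\}$.

\begin{theorem}\label{model}
Let $\gamma>0$. In both cases, if $\va$ is small enough, there is a
Palais--Smale sequence on $D_\va$ at some level in
$(\beta,\beta+\gamma)$.
\end{theorem}

\section{Notations and preliminary results}

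We write $\rho(\xi)$ for the Carnot--Carath\'eodory distance from $\xi$
to $0$, and $B_R=\{\rho<R\}$. Functions in $S^1_0(D)$ are extended by
zero. We shall use the following known facts.

\medskip
(F1) $\HH=\{u\in L^{p+1}(\G):\nabla u\in L^2\}$, $S>0$, and $\HH$ embeds
compactly in $L^2_{loc}$. The fundamental solution $\Gamma$ of
$-\Delta_\G$ is comparable to $\rho^{2-Q}$. The operator
$\KK f(\xi)=\int\Gamma(\eta^{-1}\xi)f(\eta)d\eta$ maps $L^{(p+1)/p}$
boundedly into $\HH$ and inverts $-\Delta_\G$. It maps $L^b$ into
$L^{b'}$ when $1<b<Q/2$ and $1/b'=1/b-2/Q$. See \cite{BLU,Fo,GV}.

\medskip
(F2) If $u_k$ is bounded in $\HH$ and does not tend to $0$ in $L^{p+1}$,
there are operators $T_k$ of the form \eqref{T} such that a subsequence
of $T_k^{-1}u_k$ has a nonzero weak limit. See \cite[Chapter 9]{TF}; this
also follows from the improved Sobolev inequality in \cite{Ch}.

\medskip
(F3) If $\|(u_k)_+\|_{L^{p+1}}=1$ and $\|u_k\|^2\to S$, then for suitable
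$T_k$ a subsequence of $T_k^{-1}u_k$ converges in $\HH$ to a positive
extremal $U$ for $S$ \cite{GV,Va}. Every positive extremal satisfies
\cite{BU,Lo}
\begin{equation}\label{decay}
C^{-1}(1+\rho)^{2-Q}\leq U\leq C(1+\rho)^{2-Q}.
\end{equation}

(F4) If $u\in\HH$ is nonnegative and solves $-\Delta_\G u=u^p$ weakly in
a connected open set, then in that set $u$ is either zero, or positive
and smooth. The same holds for $-\Delta_\G u=f$ with $0\leq f\in
C^\infty$. See \cite{BLU,Fo,GV}.

\medskip
We now carry out the finite-dimensional reduction. Let $U$ be a bubble
with $I(U)=\beta$. It is an extremal for $S$, and $U=\KK(U^p)$. The
gradient of $I$ on $\HH$ is the $C^1$ map
$$
\Phi(u)=u-\KK(u_+^p).
$$
Since $U^{p-1}\in L^{Q/2}$, the self-adjoint operator
$$
L=\Phi'(U),\qquad Lv=v-p\,\KK(U^{p-1}v),
$$
is a compact perturbation of the identity. Let $Z$ be its kernel, which
is finite-dimensional, and let $\pi$ be the orthogonal projection onto
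$Z$. Introduce the Banach space
$$
E=\{v\in\HH:\ v/U\in L^\infty\},\qquad
\|v\|_E=\|v\|+\|v/U\|_{L^\infty}.
$$

\begin{lemma}\label{LS}
There is a map $\psi$ from a neighbourhood of $0$ in $Z$ into $Z^\perp$,
with $\psi(0)=0$, such that $j(a)=I(U+a+\psi(a))$ is real-analytic. Every
zero of $\Phi$ that is close to $U$ in $\HH$ has the form $U+a+\psi(a)$,
where $a$ is close to $0$ and $\nabla j(a)=0$.
\end{lemma}

\begin{proof}
$L$ is an isomorphism of $Z^\perp$. By the implicit function theorem in
$\HH$, for small $a\in Z$ the equation
\begin{equation}\label{aux}
(1-\pi)\Phi(U+a+\psi)=0
\end{equation}
has a unique small solution $\psi=\psi(a)\in Z^\perp$, which is of class
$C^1$ in $a$. This gives the last assertion.

To prove analyticity we solve \eqref{aux} again, this time in $E$. The
linear map $h\mapsto\KK(U^ph)$ is bounded from $L^\infty$ to $E$, because
$|\KK(U^ph)|\leq\|h\|_{L^\infty}U$. If $\|v\|_E<1$, then
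$$
\Phi(U+v)=U+v-\KK\bigl(U^p(1+v/U)^p\bigr).
$$
The binomial series shows that $\Phi$ is analytic from a neighbourhood of
$U$ in $E$ into $E$. In the same way $I$ is analytic there.

By Lemma \ref{reg}, if $v\in\HH$ and $Lv\in E$, then $v\in E$. Hence
$Z\subset E$, the projection $\pi$ is bounded on $E$, and $L$ is an
isomorphism of $E\cap Z^\perp$. The analytic implicit function theorem
now gives a solution of \eqref{aux} that is analytic in $a$ with values
in $E$. By uniqueness in $\HH$ it equals $\psi(a)$ for small $a$. So $j$
is analytic.
\end{proof}

\begin{proposition}\label{gap}
There is $\gamma\in(0,\beta)$ such that no bubble has its energy in
$(\beta,\beta+\gamma)$.
\end{proposition}

\begin{proof}
Suppose that $U_k$ are bubbles with $\beta<I(U_k)\to\beta$. Since
$\|U_k\|^2=\int U_k^{p+1}=Q\,I(U_k)$, their Sobolev quotients tend to
$S$. By (F3) we may assume, after applying operators \eqref{T}, that
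$U_k\to U$ in $\HH$, where $U$ is a bubble with $I(U)=\beta$. By Lemma
\ref{LS}, $I(U_k)=j(a_k)$ with $a_k\to0$ and $\nabla j(a_k)=0$. The
\L ojasiewicz inequality \cite{Loj} states that
$|j(a)-j(0)|^\theta\leq C|\nabla j(a)|$ near $0$, for some
$\theta\in(0,1)$. Hence $I(U_k)=\beta$ for large $k$, a contradiction.
\end{proof}

\section{Proof of the main results}

We begin with the two results on the limiting problems.

\medskip
\noindent{\bf Proof of Theorem \ref{liou}.}
Suppose that $u$ is a nonzero solution. By (F4) it is positive and smooth
in $D$. For $t\geq0$ put $D_t=\tau_tD$ and $u_t=T_tu$, so that
$u_t\in S^1_0(D_t)\subset S^1_0(D)$.

\smallskip
{\it Step 1. We show that $\|u_t-u\|=O(t)$ as $t\downarrow0$.}
We have $\|u_t\|=\|u\|$, and $u_t$ is an admissible test function. Hence
$$
\|u_t-u\|^2=2\int u^p(u-u_t).
$$
For $a,b\geq0$,
$$
b^{p+1}-a^{p+1}-(p+1)a^p(b-a)\leq C(a+b)^{p-1}(b-a)^2.
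$$
Since $\int u_t^{p+1}=\int u^{p+1}$, it follows that
\begin{equation}\label{quad}
\|u_t-u\|^2\leq C\int(u+u_t)^{p-1}(u_t-u)^2.
\end{equation}
Assume that $\|u_t-u\|/t\to\infty$ along a sequence $t\downarrow0$, and
put $w_t=(u_t-u)/\|u_t-u\|$. At each point of $D$ we have $u_t-u=O(t)$,
and $w_t=0$ a.e.\ outside $D$. So $w_t\to0$ a.e. Being bounded in
$L^{Q/(Q-2)}$, $w_t^2$ tends weakly to $0$ in that space. On the other
hand $(u+u_t)^{p-1}$ converges strongly in $L^{Q/2}$. Then \eqref{quad}
gives $1\leq o(1)$, which is absurd.

\smallskip
{\it Step 2. Comparison of Green operators.}
For an open set $O$ and $f\in L^{(p+1)/p}(\G)$, let $G_Of$ be the
orthogonal projection of $\KK f$ onto $S^1_0(O)$. It solves
$-\Delta_\G v=f$ in $O$. Put
$$
e(O,f)=\int fG_Of=\sup_{\varphi\in S^1_0(O)}
\Bigl(2\int f\varphi-\|\varphi\|^2\Bigr).
$$
If $O'\subset O$, then
\begin{equation}\label{diff}
e(O,f)-e(O',f)=\int f(G_O-G_{O'})f=\dist\bigl(G_Of,S^1_0(O')\bigr)^2.
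\end{equation}
By the weak maximum principle $G_O-G_{O'}$ preserves positivity. So the
quantity \eqref{diff} is nondecreasing in $f$ on nonnegative functions.
Every nonnegative $f\in C_0^\infty(D)$ is bounded by a multiple of $u^p$,
and $G_D(u^p)=u$. By Step 1,
\begin{equation}\label{t2}
0\leq e(D,f)-e(D_t,f)\leq C_f\|u-u_t\|^2=O(t^2).
\end{equation}

{\it Step 3. Conclusion.}
Fix a nonnegative $f\in C_0^\infty(D_{t_0})$, $f\neq0$. Define $f_t$ by
$\int f_t\varphi=\int f\,T_t\varphi$. It is a positive multiple of
$f\circ\tau_t$, it depends continuously on $t$ in $L^{(p+1)/p}$, and it
belongs to $C_0^\infty(D)$ for $0\leq t\leq t_0$. By invariance,
$$
e(D_{t+h},f)=e(D_h,f_t).
$$
Taking $h=0$, we see that $t\mapsto e(D_t,f)$ is continuous. By
\eqref{t2}, its right derivative vanishes at every point of $[0,t_0)$.
Hence it is constant on $[0,t_0]$, and \eqref{diff} shows that $v=G_Df$
belongs to $S^1_0(D_{t_0})$.

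Choose $\chi\in C_0^\infty(D)$, not identically zero on $\{x_1=c\}$, such
that $\supp\chi\cap\{x_1=c\}$ does not meet $D_{t_0}$. Then
$\chi v\in S^1_0(\{x_1\neq c\})$, and Lemma \ref{hardy} gives
$\chi v/(x_1-c)\in L^2$. This is impossible, because $v$ is positive and
continuous in $D$ by (F4). \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{model}.}
Consider $J(u)=\|u\|^2$ on the closed $C^2$ submanifold
$$
\mathcal M=\Bigl\{u\in S^1_0(D_\va):\ \int u_+^{p+1}=1\Bigr\},
$$
together with the continuous map
$$
z(u)=\int\frac{x'}{|x'|}\,u_+^{p+1}\in\R^2.
$$

{\it Step 1. For each $\va$ there is $S_\va>S$ such that $J(u)\geq S_\va$
whenever $u\in\mathcal M$ and $z(u)=0$.}
Otherwise there are $u_k\in\mathcal M$ with $z(u_k)=0$ and $J(u_k)\to S$.
By (F3) we may write $u_k=T_{\xi_k,r_k}v_k$, where $v_k\to U>0$ in $\HH$.
With $a_k=x'(\xi_k)/r_k$ we have
$$
z(u_k)=\int\frac{x'+a_k}{|x'+a_k|}\,(v_k)_+^{p+1}.
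$$
If $|a_k|\to\infty$ along a subsequence, then $|z(u_k)|\to1$. Hence $a_k$
is bounded.

In the case \eqref{Pa}, $v_k$ vanishes on
$\{|x'+a_k|\leq\va|x_3+b_k|\}$ for some $b_k\in\R$. This set contains
$\{|x'+a_k|\leq\va,\ 1\leq\pm x_3\leq2\}$ for one choice of the sign. In
the case \eqref{Pb}, $v_k$ vanishes on $\{|x'+a_k|\leq\va\}$ if
$r_k\leq1$, and on $\{x_1\geq|a_k|+1/\va\}$ if $r_k\geq1$. In every case
$v_k$ vanishes on a subset of a fixed ball whose measure is bounded away
from zero. This contradicts $v_k\to U>0$.

\smallskip
{\it Step 2. A disc of test functions.}
Let $U$ be a positive extremal with $\|U\|_{L^{p+1}}=1$. For $y\in\R^2$
with $|y|<1$ put
$$
\xi_y=\exp(y_1X_1+y_2X_2),\qquad U_y=T_{\xi_y,1-|y|}U,\qquad
d_\va(y)=\dist\bigl(U_y,S^1_0(D_\va)\bigr).
$$
We claim that
\begin{equation}\label{d}
\lim_{\va\to0}\ \sup_{|y|<1}d_\va(y)=0,\qquad
\lim_{|y|\to1}d_\va(y)=0\quad\hbox{for each fixed }\va.
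\end{equation}
Put $a=y/(1-|y|)$. Then $d_\va(y)$ is the distance from $U$ to
$S^1_0(\G\setminus C)$, where in the two cases respectively
$$
C=\{|x'+a|\leq\va|x_3|\},\qquad
C=\Bigl\{|x'+a|\leq\frac{\va}{1-|y|}\Bigr\}\cup
\Bigl\{x_1\geq\frac{1/\va-y_1}{1-|y|}\Bigr\}.
$$
By density it suffices to prove \eqref{d} with $U$ replaced by a function
$\varphi\in C_0^\infty(\G)$. Let $|x|\leq R$ on $\supp\varphi$, with
$R\geq1$.

For fixed $\va$, the set $C$ misses $\supp\varphi$ when $|y|$ is close to
$1$. This gives the second limit. For the first, we check that for small
$\va$ and all $y$,
\begin{equation}\label{thin}
C\cap\supp\varphi\subset\{|x'+a|\leq4R\va\}.
\end{equation}
This is clear in the case \eqref{Pa}. In the case \eqref{Pb}, the
half-space misses $\supp\varphi$ once $1/\va>R+1$. The cylinder meets
$\supp\varphi$ only if $|y|-\va\leq R(1-|y|)$, and then
$1-|y|\geq1/(4R)$. So \eqref{thin} holds, and Lemma \ref{cut}(ii) gives
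the first limit.

\smallskip
{\it Step 3. The minimax.}
Let $\Pi$ be the orthogonal projection onto $S^1_0(D_\va)$, and let
$\sigma>0$. By \eqref{d}, for small $\va$ the formula
$h_0(y)=\Pi U_y/\|(\Pi U_y)_+\|_{L^{p+1}}$ defines a continuous map into
$\mathcal M$ with $J\circ h_0\leq S+\sigma$. Fix such an $\va$. As
$|y|\to1$ we have $J(h_0(y))\to S$ and $z(h_0(y))-y/|y|\to0$. So there is
$\kappa<1$ such that
$$
J(h_0(y))<S_\va,\qquad \Bigl|z(h_0(y))-\frac y{|y|}\Bigr|<1
\qquad\hbox{for }|y|=\kappa.
$$
Put $\lambda=\inf_h\max_{|y|\leq\kappa}J(h(y))$, where $h$ runs over the
continuous maps from $\{|y|\leq\kappa\}$ to $\mathcal M$ that agree with
$h_0$ on $\{|y|=\kappa\}$. For each such $h$, the map $z\circ h$ has
degree one and therefore has a zero. By Step 1,
$$
\max_{|y|=\kappa}J(h_0(y))<S_\va\leq\lambda\leq S+\sigma.
$$
The minimax principle (see \cite[Chapter 3]{Gh}) gives
$v_k\in\mathcal M$ with $J(v_k)\to\lambda$ and
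$(J|_{\mathcal M})'(v_k)\to0$. Testing with $v_k$ shows that the Lagrange
multipliers in $-\Delta_\G v_k=\lambda_k(v_k)_+^p+o(1)$ tend to
$\lambda$. So $\lambda^{1/(p-1)}v_k$ is a Palais--Smale sequence on
$D_\va$ at level $\lambda^{Q/2}/Q$. For small $\sigma$ this level lies in
$(\beta,\beta+\gamma)$. \hfill$\square$

\medskip
To apply Theorem \ref{liou} to a blow-up limit, we must show that the
limit belongs to $S^1_0(D)$. This is the purpose of the next two lemmas.

\begin{lemma}\label{solid}
Let $D\neq\G$ be a nonempty connected open set, and let $\tau_t$ be a
flow with $\tau_t\overline D\subset D$ for all $t>0$. If $U\in\HH$ is
nonnegative, vanishes a.e.\ outside $D$, and solves $-\Delta_\G U=U^p$ in
$D$, then $U=0$.
\end{lemma}

\begin{proof}
For $t>0$, $T_tU$ vanishes a.e.\ outside the closed set
$\tau_t\overline D\subset D$. By Lemma \ref{cut}(i), $T_tU\in S^1_0(D)$.
Letting $t\to0$, we get $U\in S^1_0(D)$. The open set
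$D\setminus\tau_t\overline D$ is nonempty, because $D$ is not closed. So
Theorem \ref{liou} applies.
\end{proof}

\begin{lemma}\label{prof}
Let $\G$ and $\Om$ be as in Theorem \ref{th1}, and let $u_k$ be a
Palais--Smale sequence on $\Om$. If $r_k\to0$ and
$v_k=T_{\xi_k,r_k}^{-1}u_k$ converges weakly to $U$, then $U$ is zero or
a bubble.
\end{lemma}

\begin{proof}
Testing $I'(u_k)$ with the negative part of $u_k$ shows that this part
tends to $0$ in $\HH$. So $U\geq0$. We have $v_k\in S^1_0(\Om_k)$, with
$\Om_k$ as in \eqref{Omk}. If every compact subset of an open set $O$
lies in $\Om_k$ for large $k$, then $U$ solves $-\Delta_\G U=U^p$ in $O$.
If every compact subset of $O$ misses $\Om_k$ for large $k$, then $U=0$
a.e.\ in $O$. By (F4) it is enough to show that $U$ solves the equation
in all of $\G$.

This is clear if $\partial\Om_k$ leaves every compact set along a
subsequence. Otherwise, after translating $U$, we may assume that
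$\xi_k\in\partial\Om$. Then Proposition \ref{shape} applies, $U$ solves
the equation in $\{P>0\}$, and $U=0$ a.e.\ in $\{P\leq0\}$.

\smallskip
{\it Case} (A). The flow $\tau_t\eta=\exp(tY)\eta$ identifies $\G$ with
$\{P=0\}\times\R$. So $D=\{P>0\}$ is connected, and Lemma \ref{solid}
gives $U=0$.

\smallskip
{\it Case} (B). If $q\leq0$, then $U=0$. If $q\geq0$, then $q$ is a
positive definite quadratic form. So $U$ solves the equation outside
$\{x=0\}$, and hence in $\G$ by Lemma \ref{cut}(iii).

Suppose that $q$ changes sign. In suitable affine coordinates $y$ on
$\R^2$, a positive multiple of $q$ is one of
$$
\pm(y_1^2+y_2^2-1),\qquad \pm(y_1^2-1),\qquad y_2\pm y_1^2,\qquad
y_1y_2,\qquad y_1y_2\pm1.
$$
Let $\omega$ be a component of $\{q>0\}\subset\R^2$. From the list,
$\omega$ is of one of three kinds. If it is convex, we contract towards
one of its points. If it is the complement of a closed convex set with
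nonempty interior, we expand from an interior point of that set. If it is
$\{y_1y_2>-1\}$, we contract towards $y=0$. In each case we obtain a flow
with $\tau_t\overline D\subset D$ for $t>0$, where $D=\{x\in\omega\}$.

Distinct components have disjoint closures, except that those of
$\{y_1y_2>0\}$ meet at a point. So, away from at most one set $\{x=a\}$,
the function $U{\bf1}_D$ coincides locally with $U$ or with $0$. By Lemma
\ref{cut}(iii) it belongs to $\HH$, and by Lemma \ref{solid} it is zero.
Thus $U=0$.

\smallskip
{\it Case} (C). Here the complement of $\Om_k$ collapses onto a part of
the hyperplane $\Sigma=\{x_1=0\}$. Put
$$
A=\Sigma\cap\{g\leq0\},\qquad A_0=\Sigma\cap\{g<0\},\qquad
D=\G\setminus A.
$$
By \eqref{plate}, every compact subset of $D$ lies in $\Om_k$ for large
$k$. So $U$ solves the equation in $D$.

Let $\chi\in C_0^\infty(\{g<0\})$. For large $k$, \eqref{plate} shows
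that $F_k<0$ on $\supp\chi\cap\{\ell_k=0\}$. Hence
$\chi v_k\in S^1_0(\{\ell_k\neq0\})$. By Lemma \ref{hardy}(i),
$\chi v_k/\ell_k$ is bounded in $L^2$, and Fatou's lemma gives
$\chi U/x_1\in L^2$. By Lemma \ref{hardy}(ii),
\begin{equation}\label{trace}
\chi U\in S^1_0(\G\setminus\Sigma)\qquad\hbox{for all }
\chi\in C_0^\infty(\{g<0\}).
\end{equation}

Suppose first that $g$ does not change sign. Then $g=g(x_2)$, and it has
at most one zero. If $g\geq0$, then $A$ is empty or of the form
$\{x=a\}$, and $U$ solves the equation in $\G$ by Lemma \ref{cut}(iii).
If $g\leq0$, then by \eqref{trace} and Lemma \ref{cut}(iii) the two
functions $U{\bf1}_{\{\pm x_1>0\}}$ belong to $\HH$. Both vanish by Lemma
\ref{solid}.

Suppose now that $g$ changes sign. Then there is a flow that preserves
$\Sigma$ and satisfies
\begin{equation}\label{grow}
A\subset\tau_tA_0\qquad\hbox{for }t>0.
\end{equation}
Indeed, if $g(\exp(tY)\eta)=g(\eta)+t$, we take the translations by
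$\exp(tY)$. If $g=g(x_2)$, the set $\{g\leq0\}\subset\R$ is a closed
half-line, a compact interval with nonempty interior, or the complement
of a bounded open interval. We take the dilations centred at
$\exp(bX_2)$. In the first two situations they expand and $g(b)<0$; in
the third they contract and $g(b)>0$.

For each of these flows, $\tau_tD\subset D$ for $t>0$, and
$D\setminus\tau_tD=\tau_tA\setminus A$ contains a nonempty relatively
open subset of $\Sigma$. In particular $A\neq\Sigma$, so $D$ is
connected.

Fix $t>0$ and $\chi\in C_0^\infty(\G)$. By \eqref{grow} we can write
$\chi=\chi_1+\chi_2$ with $\chi_1\in C_0^\infty(\tau_t\{g<0\})$ and
$\chi_2\in C_0^\infty(D)$. By \eqref{trace} and Lemma \ref{cut}(i), both
$\chi_1T_tU$ and $\chi_2T_tU$ belong to $S^1_0(D)$. Letting $\chi$ run
through the cut-off functions of Lemma \ref{cut}(i), we get
$T_tU\in S^1_0(D)$. Letting $t\to0$, we get $U\in S^1_0(D)$. Now Theorem
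\ref{liou} gives $U=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
With Lemma \ref{prof} in hand, we can follow the usual iteration
\cite{St,TF}. A Palais--Smale sequence $u_k$ is bounded, because
$I(u_k)-\frac1{p+1}I'(u_k)u_k=\frac1Q\|u_k\|^2$. We pass to subsequences
without comment. The weak limit $u_0$ solves \eqref{P}. Put $U_0=u_0$ and
$T^0_k={\rm Id}$.

Call two sequences $T_k,T_k'$ of operators \eqref{T} {\it orthogonal} if
the parameters of $T_k^{-1}T_k'$ leave every compact subset of
$\G\times(0,\infty)$. In that case $T_k^{-1}T_k'v$ tends weakly to $0$
for each $v\in\HH$.

Suppose that we have found pairwise orthogonal sequences
$T_k^0,\dots,T_k^n$ with $(T_k^j)^{-1}u_k\rightharpoonup U_j$, where for
$j\geq1$ the scale of $T_k^j$ tends to $0$ and $U_j$ is a bubble. Put
$w_k=u_k-\sum_{j=0}^nT_k^jU_j$. Then $(T_k^j)^{-1}w_k\rightharpoonup0$
for each $j$, and
\begin{equation}\label{pyth}
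\|u_k\|^2=\sum_{j=0}^n\|U_j\|^2+\|w_k\|^2+o(1).
\end{equation}

If $w_k$ does not tend to $0$ in $L^{p+1}$, then (F2) gives
$T_k^{n+1}=T_{\xi_k,r_k}$ such that
$(T_k^{n+1})^{-1}w_k\rightharpoonup U_{n+1}\neq0$. The new sequence must
be orthogonal to the previous ones. Hence $U_{n+1}$ is also the weak
limit of $(T_k^{n+1})^{-1}u_k$. If $r_k\to\infty$, the measure of $\Om_k$
would tend to $0$. If $r_k$ had a finite positive limit, orthogonality to
$T_k^0$ would force $\xi_k\to\infty$, and $\Om_k$ would leave every
compact set. Both are impossible, since $U_{n+1}\neq0$. So $r_k\to0$, and
$U_{n+1}$ is a bubble by Lemma \ref{prof}.

Every bubble has $\|U_j\|^2\geq Q\beta$. So by \eqref{pyth} the process
stops, and then $w_k\to0$ in $L^{p+1}$. By orthogonality,
$$
\|u_k\|^2=\int(u_k)_+^{p+1}+o(1)=\sum_{j=0}^n\int U_j^{p+1}+o(1)
=\sum_{j=0}^n\|U_j\|^2+o(1).
$$
Together with \eqref{pyth}, this gives $\|w_k\|\to0$ and both assertions
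of \eqref{GC}. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.}
We use \eqref{Pa} if $s=3$, and \eqref{Pb} if $s\geq4$. In both cases
$P_\va$ has degree at most $s-1$, and its coefficients are bounded
independently of $\va$.

By Theorem \ref{model} there are $\va_n$ and levels $c_n>\beta$, with
$c_n\to\beta$, such that $D_{\va_n}$ carries a Palais--Smale sequence at
level $c_n$. By density we may take its terms to be nonzero functions in
$C_0^\infty(D_{\va_n})$. Interlace all these sequences into a single list
$u_1,u_2,\dots$. Let $P_i$ be the polynomial that goes with $u_i$, and
let $D_i=\{P_i>0\}$. Choose $R_i\geq1$ and $\theta_i\in(0,1]$ such that
$$
\supp u_i\subset B_{R_i}\cap\{P_i\geq2\theta_i\}.
$$

Let $w$ be the last coordinate of $\G$, which belongs to $V_s$, and put
$$
W(\xi)=w\bigl(\exp(-x_1(\xi)X_1)\,\xi\bigr).
$$
This polynomial is homogeneous of degree $s$, and it is invariant under
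the left translations by $\exp(tX_1)$. By the Baker--Campbell--Hausdorff
formula, $W-w$ does not depend on $w$.

Put $\xi_i=\exp(2^{-i}X_1)$ and $x^i=x(\xi_i)$. Take
$\phi_i\in C_0^\infty(\R^m)$ with pairwise disjoint supports and with
$\phi_i=1$ near $x^i$. Define
$$
F(x)=\sum_{i=1}^\infty\alpha_i\,\phi_i(x)\,r_i^{s-1}
\Bigl[P_i\Bigl(\frac{x-x^i}{r_i}\Bigr)-\theta_i\Bigr].
$$
Since $\deg P_i\leq s-1$, the polynomial $r_i^{s-1}[\,\cdots]$ has
coefficients bounded independently of $r_i\in(0,1]$. We first choose
$\alpha_i>0$ so small that the $i$-th term has $C^i$ norm at most
$2^{-i}$ for every such $r_i$. Then $F\in C^\infty(\R^m)$. Next we choose
$r_i\leq2^{-i-1}/R_i$ so small that, for all $\eta\in B_{2R_i}$,
$$
\phi_i\bigl(x^i+r_ix(\eta)\bigr)=1,\qquad r_i|W(\eta)|<\alpha_i\theta_i.
$$
For these $\eta$ we have $\xi_i\delta_{r_i}\eta\in B_1$ and
\begin{equation}\label{local}
(W+F)(\xi_i\delta_{r_i}\eta)=\alpha_ir_i^{s-1}
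\Bigl[P_i(\eta)-\theta_i+\frac{r_i}{\alpha_i}W(\eta)\Bigr].
\end{equation}

The map $\Psi$ that replaces the coordinate $w$ by $W+F$ and keeps the
others is a diffeomorphism of $\R^N$. Let $\Om_0$ be a smooth bounded
convex domain that coincides with $\{w>0\}$ on $\Psi(B_1)$, and put
$\Om=\Psi^{-1}(\Om_0)$. This is a smooth bounded domain, diffeomorphic to
a ball, and it coincides with $\{W+F>0\}$ in $B_1$. By \eqref{local}, the
sets $\Om_i=\{\eta:\xi_i\delta_{r_i}\eta\in\Om\}$ satisfy
\begin{equation}\label{incl}
\supp u_i\subset\Om_i,\qquad \Om_i\cap B_{2R_i}\subset D_i.
\end{equation}

Put $v_i=T_{\xi_i,r_i}u_i$. Then $v_i\in C_0^\infty(\Om)$ and
$I(v_i)=I(u_i)$. Let $\varphi\in S^1_0(\Om_i)$, and let $\chi_{R_i}$ be
the cut-off function of Lemma \ref{cut}(i). By \eqref{incl},
$\chi_{R_i}\varphi\in S^1_0(D_i)$. Moreover
$$
I'(u_i)\varphi=I'(u_i)(\chi_{R_i}\varphi),\qquad
\|\chi_{R_i}\varphi\|\leq C\|\varphi\|,
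$$
with $C$ independent of $i$. Therefore
$$
\|I'(v_i)\|_{S^1_0(\Om)^*}\leq C\,\|I'(u_i)\|_{S^1_0(D_i)^*}.
$$
So the $v_i$ that come from the $n$-th sequence form a Palais--Smale
sequence on $\Om$ at level $c_n$. Their supports shrink to the origin,
and hence they converge weakly to zero. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Theorem \ref{th1} shows that (iii) implies (i), and Theorem \ref{th2}
shows that (ii) implies (iii). Assume (i), and let $\gamma$ be given by
Proposition \ref{gap}. Consider \eqref{GC} at a level
$c\in(\beta,\beta+\gamma)$. Each nonzero term has energy at least
$\beta$, and $c<2\beta$. So if $n\geq1$, then $n=1$, $u_0=0$ and
$I(U_1)=c$, contrary to Proposition \ref{gap}. Hence $n=0$, and the
subsequence converges strongly. This proves (ii). \hfill$\square$

\medskip
We finally justify the remark on quadrics made in Section 1. Let $s\geq3$
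and $m\geq3$, let $P_\va$ be given by \eqref{Pa}, and suppose that $\Om$
coincides with $\{w+P_\va(x)>0\}$ near the origin. Let $u_i$ be a
Palais--Smale sequence on $D_\va$, with $R_i$ and $\theta_i$ as above.
Take for $\xi_i$ the point whose only nonzero coordinate is
$w=-\theta_ir_i^2$. Then
$$
(w+P_\va)(\xi_i\delta_{r_i}\eta)
=r_i^2\bigl[P_\va(\eta)-\theta_i+r_i^{s-2}w(\eta)\bigr],
$$
so \eqref{incl} holds for small $r_i$. By Theorem \ref{model} and
Proposition \ref{gap}, global compactness fails on $\Om$ when $\va$ is
small.

\section{Appendix}

Here we prove the three lemmas that were used above. Fix
$\chi\in C_0^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$,
and put $\chi_R=\chi\circ\delta_{1/R}$.

\begin{lemma}\label{cut}
{\rm(i)} For $u\in\HH$ we have $\|\chi_Ru\|\leq C\|u\|$, with $C$
independent of $R$, and $\chi_Ru\to u$ in $\HH$ as $R\to\infty$. If $u$
vanishes a.e.\ outside a closed set contained in an open set $D$, then
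$u\in S^1_0(D)$.

{\rm(ii)} For $\varphi\in C_0^\infty(\G)$ and $a\in\R^2$ there are
$\varphi_\delta\in C_0^\infty(\G)$, supported in
$\supp\varphi\cap\{|x'-a|>\delta\}$, such that
$\|\varphi_\delta-\varphi\|\to0$ as $\delta\to0$, uniformly in $a$.

{\rm(iii)} If $U\in\HH$ is nonnegative and solves $-\Delta_\G U=U^p$
outside $\{x'=a\}$, then it does so in $\G$. If $v\in L^{p+1}(\G)$ has a
square integrable horizontal gradient in $\G\setminus\{x'=a\}$, then
$v\in\HH$.
\end{lemma}

\begin{proof}
(i) By H\"older's inequality,
$$
\|u\nabla\chi_R\|_{L^2}\leq\|\nabla\chi\|_{L^Q}\,
\|u\|_{L^{p+1}(\G\setminus B_R)}.
$$
This gives the first two assertions. In the last one, $\chi_Ru$ has
compact support in $D$ and can be mollified.

(ii) Let $\vartheta$ be smooth, with $\vartheta=0$ on $(-\infty,1/4]$ and
$\vartheta=1$ on $[1/2,\infty)$. Put $\varphi_\delta=\zeta_\delta\varphi$,
where
$$
\zeta_\delta=\vartheta\Bigl(\frac{\log(|x'-a|/\delta)}{\log(1/\delta)}\Bigr).
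$$
Then $\zeta_\delta=1$ for $|x'-a|\geq\sqrt\delta$. As $\zeta_\delta$
depends only on $x'$, its horizontal gradient is its Euclidean gradient
in $\R^2$. Hence
$$
\|\varphi_\delta-\varphi\|^2\leq C_\varphi
\Bigl(\delta+\frac1{\log(1/\delta)}\Bigr).
$$

(iii) Use $\varphi_\delta$ as a test function in the weak form of the
equation, or in the definition of $X_iv$, and let $\delta\to0$. For the
second assertion, conclude by (F1).
\end{proof}

\begin{lemma}\label{hardy}
Let $\ell$ be an affine function of $x$ with $X_1\ell=1$.

{\rm(i)} If $v\in S^1_0(\{\ell\neq0\})$, then
$\|v/\ell\|_{L^2}\leq2\|v\|$.

{\rm(ii)} If $v\in\HH$ and $v/\ell\in L^2$, then
$v\in S^1_0(\{\ell\neq0\})$.
\end{lemma}

\begin{proof}
(i) We may take $v\in C_0^\infty(\{\ell\neq0\})$. Since $X_1$ is
divergence free,
$$
\int\frac{v^2}{\ell^2}=-\int v^2X_1\Bigl(\frac1\ell\Bigr)
=2\int\frac v\ell\,X_1v\leq2\|v/\ell\|_{L^2}\|v\|.
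$$

(ii) With $\vartheta$ as above, $v_\delta=\vartheta(|\ell|/\delta)v$
belongs to $S^1_0(\{\ell\neq0\})$ by Lemma \ref{cut}(i), and
$$
\|v_\delta-v\|^2\leq C\int_{\{|\ell|\leq\delta\}}
\Bigl(|\nabla v|^2+\frac{v^2}{\ell^2}\Bigr)\to0
\qquad\hbox{as }\delta\to0.
$$
\end{proof}

\begin{lemma}\label{reg}
Let $U$, $L$ and $E$ be as in Section 3. If $v\in\HH$ and $Lv\in E$, then
$v\in E$.
\end{lemma}

\begin{proof}
Put $V=pU^{p-1}$ and $h=Lv$, so that $v=h+\KK(Vv)$. By \eqref{decay},
$V\in L^{Q/2}\cap L^\infty$ and $h\in L^{p+1}\cap L^\infty$.

We first show that $v$ is bounded. Suppose that $v\in L^a$ with
$p+1\leq a<\infty$. Then $Vv\in L^b$ whenever $1/a\leq1/b\leq1/a+2/Q$. If
$a\leq Q/2$, take $1/b=1/a+1/Q$. By (F1), $v\in L^{a'}$ with
$1/a'=1/a-1/Q$. After finitely many steps we reach $a>Q/2$. Then
$Vv\in L^b$ for exponents $b$ on both sides of $Q/2$. So $\KK(Vv)$ is
bounded, and so is $v$.

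Next, splitting the integral according to whether
$\rho(\eta^{-1}\xi)$ is larger or smaller than $\rho(\xi)/2$, we find
$$
\KK\bigl((1+\rho)^{-Q-1}\bigr)\leq C(1+\rho)^{2-Q}.
$$
Put $A_Ru=\KK({\bf1}_{\{\rho\geq R\}}Vu)$. Since
$VU\leq C(1+\rho)^{-Q-2}$, the last estimate and \eqref{decay} give
$$
\|A_Ru/U\|_{L^\infty}\leq\frac CR\,\|u/U\|_{L^\infty}.
$$
We also have $\|A_Ru\|\leq C\|V\|_{L^{Q/2}(\G\setminus B_R)}\|u\|$. Fix
$R$ so large that $A_R$ has norm at most $1/2$ both on $\HH$ and on $E$.
We have
$$
(1-A_R)v=h+\KK({\bf1}_{B_R}Vv).
$$
The right-hand side belongs to $E$, because
$|{\bf1}_{B_R}Vv|\leq CU^p$. The Neumann series for $(1-A_R)^{-1}$
converges in both spaces, and therefore $v\in E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A. Bahri and J.-M. Coron, On a nonlinear elliptic equation
involving the critical Sobolev exponent: the effect of the topology of
the domain, {\it Comm. Pure Appl. Math.} 41 (1988), 253--294.

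\bibitem{BLU} A. Bonfiglioli, E. Lanconelli and F. Uguzzoni,
{\it Stratified Lie Groups and Potential Theory for their
Sub-Laplacians}, Springer, Berlin, 2007.

\bibitem{BU} A. Bonfiglioli and F. Uguzzoni, Nonlinear Liouville theorems
for some critical problems on H-type groups, {\it J. Funct. Anal.} 207
(2004), 161--215.

\bibitem{Ch} D. Chamorro, Improved Sobolev inequalities and Muckenhoupt
weights on stratified Lie groups, {\it J. Math. Anal. Appl.} 377 (2011),
695--709.

\bibitem{CU} G. Citti and F. Uguzzoni, Critical semilinear equations on
the Heisenberg group: the effect of the topology of the domain,
{\it Nonlinear Anal.} 46 (2001), 399--417.

\bibitem{Co} J.-M. Coron, Topologie et cas limite des injections de
Sobolev, {\it C. R. Acad. Sci. Paris S\'er. I Math.} 299 (1984),
209--212.

\bibitem{EL} M. J. Esteban and P.-L. Lions, Existence and non-existence
results for semilinear elliptic problems in unbounded domains,
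{\it Proc. Roy. Soc. Edinburgh Sect. A} 93 (1982), 1--14.

\bibitem{FS} E. Feireisl and F. Simondon, Convergence for semilinear
degenerate parabolic equations in several space dimensions,
{\it J. Dynam. Differential Equations} 12 (2000), 647--673.

\bibitem{Fo} G. B. Folland, Subelliptic estimates and function spaces on
nilpotent Lie groups, {\it Ark. Mat.} 13 (1975), 161--207.

\bibitem{GL} N. Garofalo and E. Lanconelli, Existence and nonexistence
results for semilinear equations on the Heisenberg group,
{\it Indiana Univ. Math. J.} 41 (1992), 71--98.

\bibitem{GV} N. Garofalo and D. Vassilev, Regularity near the
characteristic set in the non-linear Dirichlet problem and conformal
geometry of sub-Laplacians on Carnot groups, {\it Math. Ann.} 318 (2000),
453--516.

\bibitem{Gh} N. Ghoussoub, {\it Duality and Perturbation Methods in
Critical Point Theory}, Cambridge University Press, 1993.

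\bibitem{JL} D. Jerison and J. M. Lee, Extremals for the Sobolev
inequality on the Heisenberg group and the CR Yamabe problem,
{\it J. Amer. Math. Soc.} 1 (1988), 1--13.

\bibitem{LU} E. Lanconelli and F. Uguzzoni, Asymptotic behavior and
non-existence theorems for semilinear Dirichlet problems involving
critical exponent on unbounded domains of the Heisenberg group,
{\it Boll. Unione Mat. Ital.} (8) 1-B (1998), 139--168.

\bibitem{Lo} A. Loiudice, Optimal decay of $p$-Sobolev extremals on
Carnot groups, {\it J. Math. Anal. Appl.} 470 (2019), 619--631.

\bibitem{Loj} S. \L ojasiewicz, {\it Ensembles semi-analytiques}, lecture
notes, I.H.\'E.S., 1965.

\bibitem{PPT} G. Palatucci, M. Piccinini and L. Temperini, Struwe's
global compactness and energy approximation of the critical Sobolev
embedding in the Heisenberg group, {\it Adv. Calc. Var.},
doi:10.1515/acv-2024-0044; arXiv:2308.01153.

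\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems, {\it Ann. of Math.}
118 (1983), 525--571.

\bibitem{St} M. Struwe, A global compactness result for elliptic boundary
value problems involving limiting nonlinearities, {\it Math. Z.} 187
(1984), 511--517.

\bibitem{TF} K. Tintarev and K.-H. Fieseler, {\it Concentration
Compactness: Functional-Analytic Grounds and Applications}, Imperial
College Press, London, 2007.

\bibitem{Ug} F. Uguzzoni, A non-existence theorem for a semilinear
Dirichlet problem involving critical exponent on halfspaces of the
Heisenberg group, {\it NoDEA Nonlinear Differential Equations Appl.} 6
(1999), 191--206.

\bibitem{Va} D. Vassilev, Existence of solutions and regularity near the
characteristic boundary for sub-Laplacian equations on Carnot groups,
{\it Pacific J. Math.} 227 (2006), 361--397.

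\end{thebibliography}

\end{document}
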